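\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,tikz,geometry}

\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Por}{\operatorname{Por}}
\newcommand{\Cpt}{\operatorname{Cpt}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sA}{\mathfrak s^{\mathrm I}_{\mathrm{game}^{*}}}
\newcommand{\sB}{\mathfrak s^{\mathrm I}_{\mathrm{game}^{**}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\UP}{\mathcal{UP}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\on}{{\upharpoonright}}
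\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbf R}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}

\title{Splitting games and porous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruz Chapital, Goto, Hayashi and Yamazoe introduced two game-theoretic variants $\sA$ and $\sB$ of the splitting number and proved the consistency of $\fs<\sA<\sB$. We characterize both numbers in ZFC. We show that $\sA=\min\{\non(\UP),\max\{\fb,\fs\}\}$, where $\UP$ is the ideal of $\sigma$-porous subsets of the Cantor space, and that $\sB=\max\{\sA,\non(\cL)\}$ for a one-sided version $\cL$ of this ideal. In particular, the two numbers differ from $\fs$ and from each other exactly when $\fs<\fb<\non(\cL)$. We realize every nondecreasing triple of uncountable regular cardinals as $(\fs,\sA,\sB)$ with no assumption on cardinal arithmetic, and we show that $\sB$ is not determined by $\fs$, $\non(\UP)$ and Cicho\'n's diagram. We also answer four questions of these authors and one of Yamazoe.
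\end{abstract}

\section{Introduction}\label{sec:intro}

Cruz Chapital, Goto, Hayashi and Yamazoe \cite{CGHY} associated six cardinal invariants with games about splitting. They identified four of them with $\fc$ or with the $\sigma$-splitting number $\fs_\sigma$. This paper is about the other two.

Fix $F\subseteq2^\omega$. As in Table \ref{table:game}, two players build $x,y\in2^\omega$ one bit at a time, and Player II has to produce a member of $F$. We identify $x$ and $y$ with subsets of $\omega$. Player I wins the \emph{splitting* game} if $x$ is infinite and is not split by $y$. In the \emph{splitting** game} he also wins whenever $y$ is finite.

\begin{table}[ht]
\caption{A run of either game}\label{table:game}
\centering
\begin{tabular}{l|lllll}
Player I & $x(0)$ & & $x(1)$ & & $\dots$\\ \hline
Player II & & $y(0)$ & & $y(1)$ & $\dots$
\end{tabular}
\end{table}

We regard a \emph{strategy} of Player I as the set $S\subseteq2^{<\omega}$ of positions at which he plays $1$. For $y\in2^\omega$ and $i<2$ put
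\[
B_i(y)=\{y\on n:y(n)=i\}.
\]
Say that $S$ \emph{beats} $y$ if exactly one of $S\cap B_0(y)$ and $S\cap B_1(y)$ is infinite. Let $\zero$ and $\one$ be the sets of sequences that are eventually $0$ and eventually $1$. The two numbers are
\begin{align*}
\sA&=\min\{|F|:F\subseteq2^\omega\text{ and no strategy beats all members of }F\},\\
\sB&=\min\{|F|:F\subseteq2^\omega\setminus\zero\text{ and no strategy beats all members of }F\}.
\end{align*}
These are the bounding numbers of the relational systems $\bR^*$ and $\bR^{**}$ used in \cite{CGHY,Yam}; see also Remark \ref{rmk:convention}.

It is shown in \cite{CGHY} that $\fs_\sigma\le\sA\le\sB\le\min\{\non(\cM),\non(\cN)\}$ and that $\min\{\fb,\sB\}\le\sA\le\fd$. The main theorem there is the consistency of
\[
\fs=\fs_\sigma=\theta,\qquad \sA=\kappa,\qquad \sB=\lambda
\]
for uncountable regular $\theta\le\kappa\le\lambda$ such that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Yamazoe \cite{Yam} later obtained an analogous separation for the evasion number.

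We determine in ZFC when this separation occurs. The answer involves two ideals.

\begin{defi}
A set $A\subseteq2^\omega$ is \emph{(upper) porous} if for each $y\in A$ there is $k$ such that, for infinitely many $n$, some $t\supseteq y\on n$ of length $n+k$ satisfies $[t]\cap A=\emptyset$. Let $\UP$ be the $\sigma$-ideal generated by the porous sets. For $S\subseteq2^{<\omega}$ and $i<2$ put
\[
W_i(S)=\{y\in2^\omega:S\cap B_i(y)\text{ is infinite and }S\cap B_{1-i}(y)=\emptyset\}.
\]
Let $\cL$ be the $\sigma$-ideal on $2^\omega\setminus\zero$ generated by the sets $W_1(S)$.
\end{defi}

Thus $\cL$ asks for holes immediately to the left of a point. Porosity is a classical notion \cite{Zaj}. On the real line its cardinal invariants were studied by Repick\'y \cite{Rep} and by Brendle \cite{Bre96}, who pointed out a connection with prediction. We work only in the Cantor space. Section \ref{sec:ZFC} contains our main result.

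\begin{teorema}[Theorems \ref{thm:star} and \ref{thm:starstar}, Corollary \ref{cor:bounds}]\label{A}
ZFC proves
\[
\sA=\min\{\non(\UP),\max\{\fb,\fs\}\}\quad\text{and}\quad\sB=\max\{\sA,\non(\cL)\}.
\]
Consequently, $\fs<\sA<\sB$ if and only if $\fs<\fb<\non(\cL)$. In that case $\sA=\fb$ and $\sB=\non(\cL)\le\cov(\cM)$.
\end{teorema}

Questions 1--4 of \cite{CGHY} ask whether either number is at most $\non(\cE)$, whether $\add(\cN)\le\sA$, whether $\sB\le\fd$, and how four associated dominating numbers are related. We answer all of them.

\begin{teorema}[Corollary \ref{cor:bounds}, Theorems \ref{thm:dual} and \ref{thm:nonE}]\label{B}
ZFC proves
\begin{gather*}
\add(\cN)\le\min\{\add(\cM),\cov(\cN)\}\le\sA\le\non(\cE),\\
\min\{\cov(\cM),\cov(\cN)\}\le\sB\le\max\{\fb,\fs,\cov(\cM)\}\le\fd,
\end{gather*}
whereas $\non(\cE)<\sB$ is consistent. Three of the four dominating numbers equal $\cov(\UP)$, and the fourth equals $\max\{\cov(\UP),\min\{\fd,\fr\}\}$.
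\end{teorema}

The inequalities are collected in Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.3cm,y=1.2cm]
\node (an) at (-1,0) {$\add(\cN)$};
\node (s) at (0,0) {$\fs$};
\node (mm) at (1,0) {$\min\{\cov(\cM),\cov(\cN)\}$};
\node (a) at (0,1) {$\sA$};
\node (l) at (1,1) {$\non(\cL)$};
\node (e) at (-1,2) {$\non(\cE)$};
\node (b) at (0,2) {$\sB$};
\node (cm) at (1,2) {$\cov(\cM)$};
\node (up) at (0,3) {$\non(\UP)$};
\node (mx) at (1,3) {$\max\{\fb,\fs,\cov(\cM)\}$};
\foreach \u/\v in {an/a,s/a,a/e,a/b,mm/l,l/b,l/cm,b/up,b/mx,cm/mx}
  \draw[->] (\u)--(\v);
\end{tikzpicture}
\caption{Inequalities provable in ZFC}\label{fig}
\end{figure}

In Section \ref{sec:con} we remove the arithmetic hypothesis from the main theorem of \cite{CGHY}, and we control $\fb$ as well.

\begin{teorema}[Theorem \ref{thm:range}]\label{C}
Let $\theta,\beta,\lambda$ be uncountable regular cardinals with $\theta\le\min\{\beta,\lambda\}$. Some ccc poset forces
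\[
\fs=\fs_\sigma=\theta,\qquad\fb=\beta,\qquad\sA=\min\{\beta,\lambda\},\qquad\sB=\lambda.
\]
\end{teorema}

Taking $\beta=\kappa$ realizes every regular triple $\theta\le\kappa\le\lambda$. By Theorem \ref{A}, the regularity of $\kappa$ is necessary when both inequalities are strict. Taking $\lambda<\beta$ gives a model of $\sB<\add(\cM)$.

Theorems \ref{A} and \ref{B} suggest the formula $\sB=\min\{\non(\UP),\max\{\fb,\fs,\cov(\cM)\}\}$, which would make $\cL$ unnecessary. The inequality $\le$ is a theorem of ZFC. The equality can fail, and so can every other formula in these cardinals.

\begin{teorema}[Theorem \ref{thm:proper}, Corollary \ref{cor:noformula}]\label{D}
There are two models of $\fc=\aleph_2$ which agree on $\fs$, on $\non(\UP)$ and on all entries of Cicho\'n's diagram, but disagree on $\sB$.
\end{teorema}

We close this section with notation. We follow \cite{Bla} for the classical invariants. The meager and null ideals are $\cM$ and $\cN$, and $\cE$ is the $\sigma$-ideal generated by the closed null sets. The set of binary strings of length at least $m$ is $2^{\ge m}$, and $\seq i^m$ is the constant sequence of length $m\le\omega$. A \emph{tree} is a subset of $2^{<\omega}$ closed under initial segments. If $y$ is a sequence of length at least $|s|$, then $y^s$ is obtained by overwriting its first $|s|$ bits with $s$. The pointwise maximum of $y$ and $z$ is $y\vee z$.

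\section{ZFC results}\label{sec:ZFC}

A real $z$ \emph{block-splits} an interval partition of $\omega$ if it is constantly $0$ on infinitely many of the intervals and constantly $1$ on infinitely many of them. A family is \emph{block-splitting} if every interval partition is block-split by one of its members. We use the following known results.

\begin{fact}\label{fact}
\begin{enumerate}
\item (Kamburelis and W\k{e}glorz \cite{KW}.) The least size of a block-splitting family is $\max\{\fb,\fs\}$.
\item (Brendle \cite{Bre98}.) Any collection of fewer than $\min\{\fd,\fr\}$ interval partitions is block-split by a single real.
\item (Bartoszy\'nski and Miller; see \cite{BJ,Bla}.) The cardinal $\non(\cM)$ is the least size of a family in $\omega^\omega$ such that no function is eventually different from all its members. The cardinal $\cov(\cM)$ is the least size of a family such that every function is eventually different from one of its members.
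\end{enumerate}
\end{fact}

Porous sets are nowhere dense, and they are null by the Lebesgue density theorem. Hence $\UP\subseteq\cM\cap\cN$. For a tree $T$, let $\Por_k(T)$ be the set of $y\in[T]$ such that, for infinitely many $n$, some extension of $y\on n$ of length $n+k$ is not in $T$. The first lemma is a Cantor space form of the known fact that $\sigma$-porosity does not depend on the porosity constant (see \cite{Zaj}).

\begin{lem}\label{lem:generate}
The ideal $\UP$ is generated by the sets $W_i(S)$, and also by the sets $\Por_1(T)$. In particular $\cL\subseteq\UP$, and the reals beaten by a given strategy form a set in $\UP$.
\end{lem}
\begin{proof}
Each $\Por_k(T)$ is porous. If $A$ is porous and $T$ is the tree of initial segments of its members, then $A\subseteq\bigcup_k\Por_k(T)$. For $A=W_i(S)$ we even have $A\subseteq\Por_1(T)$, since $t\cat\seq{1-i}\notin T$ for $t\in S$.

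As $\Por_0(T)=\emptyset$, it remains to cover $\Por_{k+1}(T)\setminus\Por_k(T)$ by countably many sets $W_i(S)$. Call $t$ \emph{full} if all its extensions of length $|t|+k$ are in $T$, and put
\[
S_i=\{t:t\cat\seq{1-i}\text{ is not full}\}.
\]
Let $y\in\Por_{k+1}(T)\setminus\Por_k(T)$. Almost all initial segments of $y$ are full, so $S_i\cap B_{1-i}(y)$ is finite for both $i$. For infinitely many $n$, one of the two immediate successors of $y\on n$ is not full. Thus $S_i\cap B_i(y)$ is infinite for some $i$, and $y\in W_i(S_i\cap2^{\ge m})$ for some $m$.

Finally, the set of reals beaten by $S$ is $\bigcup_{i,m}W_i(S\cap2^{\ge m})$.
\end{proof}

Call a strategy \emph{total} if it contains infinitely many initial segments of every real.

\begin{lem}\label{lem:timer}
If $F\in\UP$ and $|F|<\fb$, then some total strategy beats all members of $F$.
\end{lem}
\begin{proof}
Write $F\subseteq\bigcup_jW_{i_j}(S_j)$, listing each pair $(i_j,S_j)$ infinitely often. For $y\in F$ choose $j(y)$ with $y\in W_{i_{j(y)}}(S_{j(y)})$. Since $|F|<\fb$, there is an interval partition $\seq{I_k:k<\omega}$ such that, for every $y\in F$, the infinite set $\{n:y\on n\in S_{j(y)}\}$ meets almost all $I_k$.

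Player I keeps a counter, starting with $m_0=0$. At a move $n\in I_k$ he plays $1$ if $y\on n\in S_{m_k}$. He also plays $1$ at $\max I_k$ if he has not yet done so in $I_k$, which makes the strategy total. Call $k$ \emph{successful} if $\{n\in I_k:y\on n\in S_{m_k}\}$ is nonempty and $y$ is constantly $i_{m_k}$ on it. Put $m_{k+1}=m_k$ if $k$ is successful, and $m_{k+1}=m_k+1$ otherwise.

Let $y\in F$. If the counter were unbounded, it would reach a copy of the pair with index $j(y)$ at an arbitrarily late time, and then it would never move again. So it is eventually equal to some $m$, and almost all $k$ are successful. Therefore $y(n)=i_m$ at almost all moves where Player I plays $1$.
\end{proof}

The next lemma yields the upper bounds for both numbers. Its choice of intervals is adapted from the proof of $\sA\le\fd$ in \cite{CGHY}.

\begin{mainlem}\label{lem:mix}
Suppose that $S$ beats all members of $\one$, that $y\in2^\omega$, and that
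\begin{equation}\label{eq:mix}
S\cap B_0(y^s)\cap2^{\ge|s|}\ne\emptyset\quad\text{for all }s\in2^{<\omega}.
\end{equation}
Then there is an interval partition such that $S$ does not beat $y\vee z$ for any $z$ which block-splits it.
\end{mainlem}
\begin{proof}
Choose the intervals $I_k$ recursively, so long that for each $s\in2^{\min I_k}$ both $S\cap B_0(y^s)$ and $S\cap B_1(s\cat\seq1^\omega)$ contain a string whose length is in $I_k$.

Let $w=y\vee z$ and $s=w\on\min I_k$. If $z$ is constantly $0$ on $I_k$, then $w$ agrees with $y^s$ up to and including $\max I_k$. So $S\cap B_0(w)$ contains a string whose length is in $I_k$. If $z$ is constantly $1$ on $I_k$, the same holds for $S\cap B_1(w)$. When $z$ block-splits the partition, both sets are therefore infinite.
\end{proof}

\begin{thm}\label{thm:star}
We have $\sB\le\non(\UP)$ and
\[
\sA=\min\{\non(\UP),\max\{\fb,\fs\}\}=\min\{\sB,\max\{\fb,\fs\}\}.
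\]
Moreover, if $|F|<\sA$, then some total strategy beats all members of $F$.
\end{thm}
\begin{proof}
Countable sets belong to $\UP$, so Lemma \ref{lem:generate} gives $\sA\le\sB\le\non(\UP)$.

Let $Z$ be a block-splitting family of size $\max\{\fb,\fs\}$. A strategy beating all of $\zero\cup\one$ satisfies \eqref{eq:mix} for $y=\seq0^\omega$, so it fails to beat some member of $Z$. Thus $\zero\cup\one\cup Z$ witnesses $\sA\le\max\{\fb,\fs\}$.

Conversely, let $|F|<\min\{\non(\UP),\max\{\fb,\fs\}\}$. If $|F|<\fb$, apply Lemma \ref{lem:timer}. Otherwise $|F|<\fs$. Take an infinite set $D$ which is split by no member of $F$, and use the total strategy $\bigcup_{n\in D}2^n$. This proves the first equality and the last assertion. The second equality follows from $\sA\le\sB\le\non(\UP)$.
\end{proof}

To treat $\sB$, we have to merge countably many strategies without a dominating real. An eventually different real is enough.

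\begin{lem}\label{lem:thin}
If $F\subseteq2^\omega\setminus\zero$ and $|F|<\non(\cL)$, then there is $S$ such that $S\cap B_0(y)$ is finite and $S\cap B_1(y)$ is infinite for all $y\in F$.
\end{lem}
\begin{proof}
Write $F\subseteq\bigcup_jW_1(S_j)$. Delete from $S_j$ every string which extends $t\cat\seq0$ for some $t\in S_j$. This does not shrink $W_1(S_j)$, and now $|S_j\cap B_0(y)|\le1$ for every real $y$. Let the \emph{rank} of $t\in S_j$ be the number of its proper initial segments in $S_j$. Let $e_y(j)$ be the rank of the element of $S_j\cap B_0(y)$, or $0$ if there is none.

Since $\cL\subseteq\cM$, we have $|F|<\non(\cM)$. By Fact \ref{fact}(3) there is $h\colon\omega\times\omega\to\omega$ such that, for each $y\in F$, the equality $k+h(j,k)=e_y(j)$ holds for only finitely many pairs $(j,k)$. Put
\[
S=\bigcup_j\{t\in S_j:\text{the rank of $t$ in $S_j$ is $k+h(j,k)$ for some }k\}.
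\]
Then $S\cap B_0(y)$ is finite for $y\in F$. If $y\in W_1(S_j)$, then $S_j\cap B_1(y)$ contains strings of every rank, so $S\cap B_1(y)$ is infinite.
\end{proof}

\begin{thm}\label{thm:starstar}
$\sB=\max\{\sA,\non(\cL)\}$.
\end{thm}
\begin{proof}
Lemma \ref{lem:thin} gives the inequality $\ge$. For the converse, we first show
\begin{equation}\label{eq:upper}
\sB\le\max\{\fb,\fs,\non(\cL)\}.
\end{equation}
Let $F\subseteq2^\omega\setminus\zero$ be a set of size $\non(\cL)$ not in $\cL$, and let $Z$ be block-splitting of size $\max\{\fb,\fs\}$. Suppose that $S$ beats all members of
\[
\one\cup\{y^s:y\in F,\ s\in2^{<\omega}\}\cup\{y\vee z:y\in F,\ z\in Z\},
\]
a set disjoint from $\zero$. Let $y\in F$. By Main Lemma \ref{lem:mix}, condition \eqref{eq:mix} fails for some $s$. Since $S$ beats $y^s$, the set $S\cap B_1(y^s)$ is infinite. Hence
\[
y\in W_1(\{t\in2^{\ge|s|}:t^s\in S\}).
\]
There are only countably many $s$, so $F\in\cL$. This contradiction proves \eqref{eq:upper}.

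If $\sB>\non(\cL)$, then \eqref{eq:upper} gives $\sB\le\max\{\fb,\fs\}$, and so $\sB=\sA$ by Theorem \ref{thm:star}.
\end{proof}

The upper bound in the next theorem should be compared with Kada's inequality $\fe\le\cov(\cM)$ \cite{Kad}.

\begin{thm}\label{thm:L}
$\min\{\cov(\cM),\cov(\cN)\}\le\non(\cL)\le\cov(\cM)$.
\end{thm}
\begin{proof}
Let $F\subseteq2^\omega\setminus\zero$ have size less than the minimum. Let $X_n$ be the countable set of strings having exactly $2^n$ ones at positions $\ge n$. Every $y\in F$ has an initial segment $g_y(n)\in X_n$. By Fact \ref{fact}(3), some $g\in\prod_nX_n$ agrees infinitely often with each $g_y$. Put
\[
C_n=\{g(n)\on m:m\ge n,\ g(n)(m)=1\}.
\]
Then $|C_n|=2^n$, and $|C_n\cap B_0(y)|\le1$ for every real $y$. Give $\prod_nC_n$ the product of the uniform measures. For fixed $y$, the Borel--Cantelli lemma shows that almost every $\seq{t_n:n<\omega}\in\prod_nC_n$ has $t_n\in B_0(y)$ only finitely often. As $|F|<\cov(\cN)$, one sequence has this property for all $y\in F$. Whenever $g(n)=g_y(n)$, we have $t_n\in B_1(y)$ and $|t_n|\ge n$. Hence $F\subseteq\bigcup_mW_1(\{t_n:n\ge m\})$.

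For the upper bound, consider fewer than $\non(\cL)$ functions $g\colon2^{<\omega}\to\omega$. For each of them let $y_g=\bigcup_nt^g_n$, where
\[
t^g_0=\emptyset,\qquad t^g_{n+1}=t^g_n\cat\seq0^{g(t^g_n)}\cat\seq1.
\]
Apply Lemma \ref{lem:thin} to the reals $y_g$ to obtain $S$. Let $h(t)$ be the least $m$ with $t\cat\seq0^m\in S$, or $0$ if there is none. Since $S\cap B_0(y_g)$ is finite and $S\cap B_1(y_g)$ is infinite, $h(t^g_n)=g(t^g_n)$ for infinitely many $n$. By Fact \ref{fact}(3), $\non(\cL)\le\cov(\cM)$.
\end{proof}

\begin{cor}\label{cor:bounds}
\begin{enumerate}
\item $\add(\cN)\le\min\{\add(\cM),\cov(\cN)\}\le\sA\le\non(\cE)$.
\item $\min\{\cov(\cM),\cov(\cN)\}\le\sB\le\max\{\fb,\fs,\cov(\cM)\}\le\fd$.
\item $\fs<\sA<\sB$ if and only if $\fs<\fb<\non(\cL)$. In that case $\sA=\fb$ and $\sB=\non(\cL)\le\cov(\cM)$.
\end{enumerate}
\end{cor}
\begin{proof}
Items (2) and (3) follow from Theorems \ref{thm:star}, \ref{thm:starstar} and \ref{thm:L}. So does the lower bound in (1), because $\add(\cM)=\min\{\fb,\cov(\cM)\}$.

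If $|F|<\sA$, take a total $S$ beating all members of $F$. A real $y$ is beaten by this $S$ exactly when $S\cap B_0(y)$ or $S\cap B_1(y)$ is finite. These reals form an $F_\sigma$ set, which is null by Lemma \ref{lem:generate}. Thus $F\in\cE$.
\end{proof}

\begin{rmk}\label{rmk:convention}
As in the relational systems of \cite{CGHY}, we test a strategy only against members of $F$. The verbal description of the games there can also be read as requiring Player I to play an infinite set against reals outside $F$. By Theorem \ref{thm:star}, this does not change $\sA$. For $\sB$ the convention matters: under the stricter reading, the last proof would bound that number by $\non(\cE)$, in contrast with Theorem \ref{thm:nonE}.
\end{rmk}

We turn to the four dominating numbers of \cite{CGHY}. The number $\fd(\bR^*)$ is the least size of a family of strategies such that every real is beaten by one of them. For $\fd(\bR^{**})$, only reals outside $\zero$ need to be beaten. The number $\fd(\bR^*_\infty)$ is defined like $\fd(\bR^*)$, using only strategies that beat all of $\zero\cup\one$. The number $\fd(\bR^{**}_\infty)$ is defined like $\fd(\bR^{**})$, using only strategies that beat all of $\one$. The equality of the first two is observed in \cite{CGHY}.

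\begin{thm}\label{thm:dual}
We have $\fd(\bR^*)=\fd(\bR^{**})=\fd(\bR^{**}_\infty)=\cov(\UP)$ and
\[
\fd(\bR^*_\infty)=\max\{\cov(\UP),\min\{\fd,\fr\}\}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:generate}, the first two numbers equal $\cov(\UP)$, and the other two are at least $\cov(\UP)$. Fix a family $\mathcal S$ of $\cov(\UP)$ strategies witnessing $\fd(\bR^*)$.

Let $H\subseteq\omega^\omega$ be as in the second part of Fact \ref{fact}(3), so that $|H|=\cov(\cM)\le\cov(\UP)$. For $h\in H$ put $S_h=\{t\cat\seq1^{h(|t|)}:t\in2^{<\omega}\}$. Every superset of $S_h$ beats all of $\one$. Given $y\notin\one$, let $e(n)$ be the least $m$ with $y(n+m)=0$, and choose $h\in H$ eventually different from $e$. Then $S_h\cap B_0(y)$ is finite. If $S_h\cap B_1(y)$ is infinite, then $S_h$ beats $y$. Otherwise $S\cup S_h$ beats $y$ whenever $S$ does. So the strategies $S_h$ and $S\cup S_h$, for $h\in H$ and $S\in\mathcal S$, witness $\fd(\bR^{**}_\infty)\le\cov(\UP)$.

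Main Lemma \ref{lem:mix} with $y=\seq0^\omega$, together with Fact \ref{fact}(2), gives $\min\{\fd,\fr\}\le\fd(\bR^*_\infty)$. The strategies $\bigcup_{n\in D}2^n$, with $D$ ranging over a reaping family, give $\fd(\bR^*_\infty)\le\fr$.

It remains to prove $\fd(\bR^*_\infty)\le\max\{\cov(\UP),\fd\}$. For $f$ in a dominating family put $R_f=\{t\cat\seq i^{f(|t|)}:t\in2^{<\omega},\ i<2\}$. Every superset of $R_f$ beats all of $\zero\cup\one$. For any other real $y$, choose $f$ such that $f(n)$ eventually exceeds the length of the constant run of $y$ starting at $n$. Then $R_f$ contains only finitely many initial segments of $y$, so $S\cup R_f$ beats $y$ for some $S\in\mathcal S$.
\end{proof}

\section{Consistency results}\label{sec:con}

We begin with a preservation scheme for finite support iterations. For a tree $T$, let $\Cpt(T)=[T]$ if $[T]\cap\zero=\emptyset$, and let $\Nul(T)=[T]$ if $[T]$ is null. In the other cases these sets are empty. Let $\Phi$ be one of $\Por_1$, $\Cpt$ and $\Nul$. Then $\Phi(T)$ is a nowhere dense subset of $[T]$, membership in it is absolute, and
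\begin{equation}\label{eq:mono}
T'\subseteq T\quad\text{implies}\quad\Phi(T)\cap[T']\subseteq\Phi(T').
\end{equation}

\begin{defi}
A set $Y\subseteq2^\omega\setminus\zero$ of uncountable regular size $\mu$ is \emph{$\Phi$-Luzin} if $|Y\cap\Phi(T)|<\mu$ for every tree $T$.
\end{defi}

Adding $\mu$ Cohen reals produces such a set. For the three choices of $\Phi$, a $\Phi$-Luzin set witnesses $\non(\UP)\le\mu$, $\fb\le\mu$ and $\non(\cE)\le\mu$, respectively. For $\fb$, note that a set of reals with bounded enumerating functions is covered by countably many compact subsets of $2^\omega\setminus\zero$.

\begin{lem}\label{lem:luzin}
A $\Phi$-Luzin set $Y$ of size $\mu$ is preserved by ccc posets of size $<\mu$, and at limit stages of finite support iterations of ccc posets.
\end{lem}
\begin{proof}
Let $\dot T$ be a name for a tree, with value $T$, and put $T_p=\{t:p\Vdash t\in\dot T\}$. By \eqref{eq:mono}, $Y\cap\Phi(T)\subseteq\bigcup_{p\in G}\Phi(T_p)$. This proves the first assertion.

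Limit stages of uncountable cofinality add no new trees. At a limit $\sup_n\xi_n$, put $T_n=\bigcup_{p\in G_{\xi_n}}T_p$, a subtree of $T$ in $V[G_{\xi_n}]$. If $y\in Y\cap[T]$, some condition in some $G_{\xi_n}$ forces this, so $y\in[T_n]$. By \eqref{eq:mono}, $Y\cap\Phi(T)\subseteq\bigcup_n\Phi(T_n)$.
\end{proof}

All iterands for Theorem \ref{C} are versions of almost disjoint coding.

\begin{defi}
Let $\mathcal H$ be a family, possibly indexed with repetitions, of subsets of $\omega^{<\omega}$. The poset $\bA(\mathcal H)$ consists of pairs $(s,u)$, where the \emph{stem} $s$ is in $\omega^{<\omega}$ and $u$ is a finite subfamily of $\mathcal H$. We put $(t,v)\le(s,u)$ if $t\supseteq s$, $v\supseteq u$, and $t\on n\notin\bigcup u$ whenever $|s|<n\le|t|$.
\end{defi}

Conditions with the same stem are compatible, by taking the union of their second coordinates, and $\bA(\mathcal H)$ is $\sigma$-centered. For $X\subseteq\omega$ and $f\colon\omega^{<\omega}\to\omega$ put
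\[
E(X)=\{t\cat\seq j:t\in\omega^{<\omega},\ j\in X\},\qquad E_f=\{t\cat\seq j:t\in\omega^{<\omega},\ j\le f(t)\}.
\]
Density arguments give the following three uses of these posets.
\begin{enumerate}
\item[(a)] If $\mathcal H=\{E(\omega\setminus X):X\in\mathcal F\}$ for a base $\mathcal F$ of a free filter, then the range of the generic function is a pseudo-intersection of $\mathcal F$.
\item[(b)] If $\mathcal H$ consists of sets $E_f$, then the generic function $g$ satisfies $g(n)>f(g\on n)$ for almost all $n$, for each of these $f$. Using all $f$ gives the tree version $\bD$ of Hechler forcing.
\item[(c)] Identify $\omega$ with $2^{<\omega}$, and let $\mathcal H=\{E(B_0(y)):y\in F\}$. The range $S$ of the generic function meets $B_0(y)$ finitely for $y\in F$. It meets $B_1(y)$ infinitely for $y\in F\setminus\zero$, because $|B_1(y)\cap B_0(y')|\le1$ for all $y'$. So $F\setminus\zero\in\cL$ in the extension. Using $F=2^\omega$ gives a poset $\bS$, a variant of the poset $\bP^{**}$ of \cite{CGHY}.
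\end{enumerate}

The first part of the next lemma is Miller's compactness argument \cite{Mil}, which is also behind the Fr-limits for $\bP^{**}$ in \cite{CGHY}. The second part is inspired by the analysis of Hechler forcing by Baumgartner and Dordal \cite{BD}.

\begin{lem}\label{lem:full}
\begin{enumerate}
\item $\bS$ preserves $\Cpt$-Luzin sets.
\item $\bD$ preserves $\Por_1$-Luzin sets.
\end{enumerate}
\end{lem}
\begin{proof}
In each case, given a name $\dot T$, we cover $\Phi(\dot T)\cap V$ by countably many sets $\Phi(T')$ with $T'\in V$.

(1) We may assume that $[\dot T]\cap\zero=\emptyset$ is forced. Regard the second coordinates of conditions as tuples of reals. Let $C_{s,k}$ be the set of $y$ such that $(s,u)\Vdash y\in[\dot T]$ for some $k$-tuple $u$. It suffices to show that the closure of $C_{s,k}$ misses $\zero$.

Suppose that $y_m\to z\in\zero$, where $y_m\in C_{s,k}$ is witnessed by $u_m$. Passing to a subsequence, assume $u_m\to u$ in $(2^\omega)^k$. Choose $(t,v)\le(s,u)$ and $n$ with $(t,v)\Vdash z\on n\notin\dot T$. Whether a string belongs to $B_0(y)$ depends continuously on $y$. So for large $m$ we have $(t,v\cup u_m)\le(s,u_m)$ and $y_m\on n=z\on n$, a contradiction.

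(2) Write conditions as $(s,f)$, replacing finitely many functions by their maximum. Consider the countably many trees
\[
T_s=\{t:\exists f\ (s,f)\Vdash t\in\dot T\},\qquad T_{s,m}=\bigcap_{j>m}T_{s\cat\seq j}.
\]
Each $t\in T_s$ lies in $T_{s,m}$ for all large $m$. Suppose that $(s_0,f)\Vdash y\in\Por_1(\dot T)$, but that $y\notin\Por_1(T')$ for each tree $T'$ in this list.

Since $y\in[T_{s_0}]$, there is $n_0$ such that
\[
Z=\{(y\on n)\cat\seq{1-y(n)}:n\ge n_0\}\subseteq T_{s_0}.
\]
Consider any $s$ with $(s,f)\le(s_0,f)$ and $Z\subseteq T_s$. We have $y\in[T_{s,f(s)}]$, so $Z\setminus T_{s,f(s)}$ is finite. Hence $Z\subseteq T_{s,f'(s)}$ for some $f'(s)\ge f(s)$. For all other $s$ put $f'(s)=f(s)$.

By induction on length, $Z\subseteq T_s$ for the stem $s$ of every extension of $(s_0,f')$. Conditions with the same stem are compatible, so $(s_0,f')\Vdash Z\subseteq\dot T$. This contradicts the choice of $(s_0,f)$.
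\end{proof}

To keep $\fs$ small we use automorphisms. This method goes back to Judah and Shelah \cite{JS}. Taking products over all conjugates of a small iterand is an idea of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}, whose theorem is applied in \cite{CGHY}. In our setting ordinary Cohen reals suffice as the splitting family.

\begin{thm}\label{thm:range}
Let $\theta,\beta,\lambda$ be uncountable regular cardinals with $\theta\le\min\{\beta,\lambda\}$. Some ccc poset forces
\begin{gather*}
\fp=\fs=\fs_\sigma=\theta,\qquad\fb=\beta,\qquad\sA=\min\{\beta,\lambda\},\\
\non(\cL)=\sB=\non(\UP)=\lambda,
\end{gather*}
together with $\cov(\cN)=\aleph_1$ and $\non(\cM)=\max\{\beta,\lambda\}\le\cov(\cM)$.
\end{thm}
\begin{proof}
Put $\mu=\min\{\beta,\lambda\}$ and $\delta=\max\{\beta,\lambda\}$. Let $\bP_0$ be the poset of finite partial functions from $\mu\times\omega$ to $2$, adding Cohen reals $c_\alpha$ for $\alpha<\mu$.

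Let $\Gamma$ be the abelian group $[\theta\times\omega]^{<\omega}$ under symmetric difference. It acts on $\bP_0$, with the generator $\{(\alpha,m)\}$ flipping all bits of $c_\alpha$ from position $m$ on. An object is \emph{supported by} $B\subseteq\theta$ if it is fixed by every $\gamma\in\Gamma$ disjoint from $B\times\omega$.

\medskip
\emph{The iteration.} We define a finite support iteration $\seq{\bP_\xi:\xi\le\delta}$ together with an action of $\Gamma$ by automorphisms. Given $\bP_\xi$, let $N_\xi$ be the set of nice $\bP_\xi$-names for subsets of $\omega^{<\omega}$. The index set $J_\xi$ consists of the following objects $j$, each with an associated set $H_j\subseteq N_\xi$.
\begin{enumerate}
\item[(I)] Every $\Gamma$-invariant $H\subseteq N_\xi$ of size $<\mu$, with $H_j=H$.
\item[(II)] One further index if $\beta\ne\lambda$. If $\beta<\lambda$, then $H_j$ consists of all names forced to have the form $E(B_0(y))$. If $\lambda<\beta$, it consists of all names forced to have the form $E_f$.
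\item[(III)] Every triple $(H,B,\eta)$ such that $H\in[N_\xi]^{<\theta}$, $B\in[\theta]^{<\theta}$ supports all members of $H$, and $\eta\in[B\times\omega]^{<\omega}$. Here $H_j=H$.
\end{enumerate}
The group fixes the indices of types (I) and (II), and it acts on those of type (III) by
\[
\gamma(H,B,\eta)=\bigl(\gamma H,\ B,\ \eta\mathbin\triangle(\gamma\cap(B\times\omega))\bigr).
\]
This is again an index, since $\Gamma$ is abelian. In all cases $H_{\gamma j}=\gamma H_j$.

At stage $\xi$ we force with the finite support product of the posets $\bA(H_j)$ for $j\in J_\xi$, the names being evaluated in $V[G_\xi]$. We use the dense set of conditions whose finite data are decided. Thus a condition consists of a member of $\bP_0$ and a finite function which assigns to pairs $(\xi,j)$ values $(s,u)$, with $s\in\omega^{<\omega}$ and $u\in[H_j]^{<\omega}$. An element $\gamma$ acts on the Cohen part and moves the value $(s,u)$ at $(\xi,j)$ to the value $(s,\gamma u)$ at $(\xi,\gamma j)$. By induction this is an automorphism.

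Two conditions are compatible if their Cohen parts are compatible and their stems agree at all common indices. In particular the iteration is ccc. Every condition and every nice name for a real has a support of size $<\theta$. This also follows by induction: a condition mentions finitely many indices and earlier names, a triple $(H,B,\eta)$ is supported by $B$, and a nice name mentions countably many conditions.

\medskip
\emph{The splitting numbers.} Let $\dot X$ be a nice name for an infinite subset of $\omega$, supported by $B$, and let $\alpha\in\theta\setminus B$. We claim that $c_\alpha$ is forced to split $\dot X$. Otherwise some $p$ forces that $c_\alpha$ is eventually $i$ on $\dot X$. Put $\gamma_m=\{(\alpha,m)\}$. Since $\gamma_m\dot X=\dot X$, the condition $\gamma_mp$ forces that $c_\alpha$ is eventually $1-i$ on $\dot X$.

For large $m$, the Cohen parts of $p$ and $\gamma_mp$ coincide. Each index $j$ is either fixed by all $\gamma_m$, or has pairwise distinct images $\gamma_mj$. So for large $m$, every index used by both $p$ and $\gamma_mp$ is fixed, and it carries the same stem in both. Then the two conditions are compatible, a contradiction.

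Thus every infinite set is split by all but fewer than $\theta$ of the reals $c_\alpha$ with $\alpha<\theta$. Hence $\fs_\sigma\le\theta$. Every set of fewer than $\delta$ reals appears at an intermediate stage. So (a) and the indices of type (III) give $\fp\ge\theta$, and therefore $\fp=\fs=\fs_\sigma=\theta$.

\medskip
\emph{The other cardinals.} Take fewer than $\mu$ names in $N_\xi$, all forced to have the form in (b), or all forced to have the form in (c). They are contained in some $H_j$ whose members have the same form. If $\theta=\mu$, use an index of type (III). If $\theta<\mu$, close the set under $\Gamma$, which has size $\theta$, and use type (I). It follows that $\fb\ge\mu$ and $\non(\cL)\ge\mu$.

The factor $\bA(\emptyset)$ adds a Cohen real at every stage, so $\non(\cM)\le\delta\le\cov(\cM)$. In particular $\fb\le\delta$ and $\non(\UP)\le\delta$. This determines $\fb$, $\non(\cL)$ and $\non(\UP)$ if $\beta=\lambda$.

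If $\beta\ne\lambda$, well-order each product with the factor of type (II) first. It then becomes a finite support iteration of $\bS$ or $\bD$, followed by posets of size $<\mu$. Let $Y=\{c_\alpha:\alpha<\mu\}$ and apply Lemmas \ref{lem:luzin} and \ref{lem:full}.
\begin{itemize}
\item If $\beta<\lambda$, then $Y$ remains $\Cpt$-Luzin, so $\fb\le\beta$. The copies of $\bS$ give $\non(\cL)\ge\lambda$.
\item If $\lambda<\beta$, then $Y$ remains $\Por_1$-Luzin, so $\non(\UP)\le\lambda$. The copies of $\bD$ give $\fb\ge\beta$.
\end{itemize}
In all cases $\fb=\beta$ and $\non(\cL)=\non(\UP)=\lambda$, whence $\non(\cM)=\delta$. Theorems \ref{thm:star} and \ref{thm:starstar} give the values of $\sA$ and $\sB$. Finally, a finite support iteration of $\sigma$-centered posets which begins with $\aleph_1$ Cohen reals forces $\cov(\cN)=\aleph_1$ (see \cite{Bre91,BJ}).
\end{proof}

When $\theta<\lambda<\beta$, the common value of $\sA$ and $\sB$ differs from $\fs$, from $\fs_\sigma$ and from every entry of Cicho\'n's diagram.

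\begin{thm}\label{thm:nonE}
It is consistent that $\non(\cE)<\sB$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:bounds}(2), any model of $\non(\cE)<\min\{\cov(\cM),\cov(\cN)\}$ will do. We recall the standard one (compare \cite{BS}). Add $\aleph_1$ Cohen reals, and then iterate random forcing $\omega_2$ times with finite support. Both covering numbers become at least $\aleph_2$.

Suppose that random forcing forces $[\dot T]$ to be null. The function sending $y$ to the probability of $y\in[\dot T]$ is upper semicontinuous, and its integral is $0$ by Fubini's theorem. So the sets where it is at least $1/n$ are closed and null, and they cover $[\dot T]\cap V$. Thus random forcing preserves $\Nul$-Luzin sets, and Lemma \ref{lem:luzin} gives $\non(\cE)=\aleph_1$.
\end{proof}

For Theorem \ref{D} we need to increase $\non(\UP)$ and $\cov(\cM)$ without increasing $\fb$, $\fs$ or $\non(\cL)$. We use a form of the Miller forcing $\mathbb{PT}(\mathcal F)$ of Guzm\'an and Kalajdzievski \cite{GK}, for a particular $F_\sigma$ filter.

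A \emph{guess} of \emph{level} $n$ is a function $\pi\colon2^n\to2$. It is \emph{correct} for $y$ if $\pi(y\on n)=y(n)$. A \emph{word} is a nonempty finite sequence of guesses. For a finite $u\subseteq2^\omega$, a word \emph{obeys} $(u,k)$ if all its entries have level at least $k$ and are correct for all members of $u$. A set of words is \emph{$k$-large} if, whenever $|u|\le k$, it contains a word obeying $(u,k)$. It is \emph{large} if it is $k$-large for all $k$.

The set of all words is large. If a finite union is large, then so is one of its pieces. The $\subseteq$-minimal members of a large set form a large set. By compactness of $(2^\omega)^k$, every large set has a finite $k$-large subset.

\begin{defi}
A condition in $\bQ$ is a set $p$ of finite sequences of guesses with a $\subseteq$-least element, its \emph{root}, such that the set of words $a$ with $\tau\cat a\in p$ is large for every $\tau\in p$. The order is inclusion.
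\end{defi}

For $\tau\in p$, the set $p[\tau]=\{\rho\in p:\rho\supseteq\tau\}$ is a condition. If $p$ has root $\tau$, then so is
\[
p^{u,k}=\{\tau\}\cup\{\tau\cat a\in p:a\text{ obeys }(u,k)\}.
\]
Hence the union of the roots in a generic filter is a sequence of guesses whose levels tend to infinity, and almost all of them are correct for any given ground model real. So $\bQ$ forces $2^\omega\cap V\in\UP$.

For $p$ with root $\tau$ and an open set $O\subseteq\bQ$, let $A(p,O)$ be the set of words $a$ such that $\tau\cat a$ is the root of some $r\le p$ in $O$. The set $A(p,\bQ)$ is large. Moreover,
\begin{equation}\label{eq:roots}
\text{if $A(p,O)$ is large and $D$ is dense open, then $A(p,O\cap D)$ is large.}
\end{equation}
Indeed, given $(u,k)$, choose $r\le p$ in $O$ whose root is $\tau\cat a$ with $a$ obeying $(u,k)$, and extend $r^{u,k}$ into $D$.

Let $\dot S$ be a name for a subset of $2^{<\omega}$. Call $S$ a \emph{limit of $\dot S$ at $p$} if, for every $k$, the set
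\[
A\bigl(p,\{r:r\Vdash\dot S\cap2^{<k}=S\cap2^{<k}\}\bigr)
\]
is large. A limit always exists: choose $S\cap2^{<k}$ by recursion on $k$, using \eqref{eq:roots} and the property of finite unions.

We now describe what is preserved. The \emph{height} of a subset of $2^{<\omega}$ is the supremum of the sizes of its chains.

\begin{defi}
\begin{enumerate}
\item A \emph{height test} is a sequence $\seq{R_k:k<\omega}$ of sets $R_k\subseteq2^{\ge k}$ of finite height. A real $y$ \emph{passes it at $k$} if $R_k\cap B_1(y)=\emptyset$.
\item An \emph{interval test} is a bit $i$ together with a sequence of finite sets $J_k\subseteq[k,\omega)$. A real \emph{passes it at $k$} if it is constantly $i$ on $J_k$.
\end{enumerate}
Fix one of these two kinds of tests. A real is \emph{good over} a countable $N\prec H(\chi)$ if it passes each test of that kind in $N$ at some $k$. A poset $\bP$ \emph{preserves goodness} if, whenever $\bP\in N$, $p\in\bP\cap N$ and $y$ is good over $N$, some $N$-generic $q\le p$ forces that $y$ is good over $N[\dot G]$.
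\end{defi}

Here $\chi$ is a sufficiently large regular cardinal. The next three lemmas hold for each kind separately. By shifting the sequence, a good real passes each test in $N$ at infinitely many $k$.

Cohen reals over $N$ are good. This is clear for interval tests. Given a height test and a string $t$, take $k=|t|$. As long as the current string has an extension in $R_k$, move to a shortest one and append $0$. This stops because $R_k$ has finite height, and every real extending the resulting string passes at $k$.

\begin{lem}\label{lem:dense}
Let $y$ be good over $N$, let $\bP\in N$ be any poset, and let $p\in\bP\cap N$. For each $\bP$-name in $N$ for a test, some $p'\le p$ in $N$ forces that $y$ passes it. In particular, Cohen forcing preserves goodness.
\end{lem}
\begin{proof}
For an interval test, work in $N$, decide its bit, and choose further extensions $p_k$ deciding $\dot J_k$. The decided sets form a test in $N$. Take $p'=p_k$ for a $k$ at which $y$ passes this test.

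For a height test, work in $N$ and choose $p_k\le p$ deciding the height of $\dot R_k$. Define conditions $p_{k,t}$ and a set $R_k$ by recursion on $t\in2^{<\omega}$. Let $r$ be the condition attached to the predecessor of $t$, or $p_k$ if $t$ is empty. If $r\Vdash t\notin\dot R_k$, put $p_{k,t}=r$. Otherwise choose $p_{k,t}\le r$ forcing $t\in\dot R_k$, and put $t$ into $R_k$.

Then $p_{k,t}$ forces that $\dot R_k$ and $R_k$ agree on all initial segments of $t$. So $\seq{R_k:k<\omega}$ is a height test in $N$, and $y$ passes it at some $k$. Only finitely many initial segments of $y$ lie in $R_k$, so the sequence $\seq{p_{k,y\on n}:n<\omega}$ is eventually constant. Its final value is the required $p'$.

Cohen forcing is contained in $N$, so for it the conditions $p'$ are dense.
\end{proof}

\begin{lem}\label{lem:Q}
$\bQ$ preserves goodness. In particular, it is proper.
\end{lem}
\begin{proof}
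Let $y$ be good over $N$ and let $p\in\bQ\cap N$. Enumerate the dense open sets in $N$ as $D_m$, and the names for tests in $N$ as $\dot R^m$, for $m<\omega$.

We construct antichains $L_m$ of sequences, and conditions $p_\tau\in N$ with root $\tau$ for $\tau\in L_m$. Start with the root of $p$ and with $p$ itself. For each $\tau\in L_m$ we shall choose a large antichain $A_\tau$ of words, and conditions $p_{\tau\cat a}\le p_\tau$ in $D_m\cap N$ for $a\in A_\tau$. Then we put $L_{m+1}=\{\tau\cat a:\tau\in L_m,\ a\in A_\tau\}$.

Whatever choices are made, $q=\bigcup_mL_m$ is a condition and $q[\tau]\le p_\tau$ for $\tau\in q$. Each set $\{q[\tau]:\tau\in L_m\}$ is a maximal antichain below $q$. So $q\le p$ is $N$-generic. A generic filter $G\ni q$ selects a chain of nodes $\tau_m\in L_m$ with $p_{\tau_m}\in G$.

\medskip
\emph{Interval tests.} Let $\tau\in L_m$. It is enough to enumerate names whose bit is fixed in advance. Working in $N$, use \eqref{eq:roots} to choose finite $k$-large sets $A_k$. For $a\in A_k$ choose $r_{k,a}\le p_\tau$ in $D_m$, with root $\tau\cat a$, deciding the $k$-th set of $\dot R^m$. The unions over $a\in A_k$ of the decided sets form a test in $N$ with the same bit. Let $K$ be the infinite set of $k$ at which $y$ passes it.

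Let $A_\tau$ consist of the minimal members of the large set $\bigcup_{k\in K}A_k$. For $a\in A_\tau$ choose $k\in K$ with $a\in A_k$, and put $p_{\tau\cat a}=r_{k,a}$. Each of these conditions forces that $y$ passes $\dot R^m$.

\medskip
\emph{Height tests.} Here we also attach to each $\tau$ a name $\dot S_\tau\in N$ and a set $S_\tau\in N$ such that:
\begin{itemize}
\item $p_\tau$ forces a fixed finite bound on the height of $\dot S_\tau$;
\item $S_\tau$ is a limit of $\dot S_\tau$ at $p_\tau$;
\item $S_\tau\cap B_1(y)=\emptyset$.
\end{itemize}
At the root both are empty. Let $\tau\in L_m$. Working in $N$, use \eqref{eq:roots} to choose finite $k$-large sets $A_k$ and, for $a\in A_k$, conditions $r_{k,a}\le p_\tau$ in $D_m$ with root $\tau\cat a$. We require that $r_{k,a}$ decides the height of $\dot R^m_k$ and that
\begin{equation}\label{eq:promise}
r_{k,a}\Vdash\dot S_\tau\cap2^{<k}=S_\tau\cap2^{<k}.
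\end{equation}
Still in $N$, let $S_{k,a}$ be a limit of $\dot S_\tau\cup\dot R^m_k$ at $r_{k,a}$. It has finite height, because each of its finite subsets is forced by some extension of $r_{k,a}$ to lie in $\dot S_\tau\cup\dot R^m_k$. By \eqref{eq:promise}, $S_{k,a}\cap2^{<k}=S_\tau\cap2^{<k}$.

The sets $\bigcup_{a\in A_k}S_{k,a}\cap2^{\ge k}$ form a height test in $N$. Let $K$ be the infinite set of $k\ge m$ at which $y$ passes it. Then $S_{k,a}\cap B_1(y)=\emptyset$ for all $k\in K$ and $a\in A_k$. Define $A_\tau$, and choose $k$ for each $a\in A_\tau$, as before. Put
\[
p_{\tau\cat a}=r_{k,a},\qquad\dot S_{\tau\cat a}=\dot S_\tau\cup\dot R^m_k,\qquad S_{\tau\cat a}=S_{k,a}.
\]

In $V[G]$, the sets $\dot S_{\tau_m}[G]$ increase with $m$. By \eqref{eq:promise}, $\dot S_{\tau_m}[G]\cap2^{<m}$ misses $B_1(y)$. So their union misses $B_1(y)$. This union includes one of the sets of each test $\dot R^m[G]$. Hence $y$ is good over $N[G]$.
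\end{proof}

\begin{lem}\label{lem:cs}
A countable support iteration of posets which preserve goodness also preserves goodness.
\end{lem}
\begin{proof}
We add one step to the usual proof of the preservation of properness \cite{Abr}. Fix $N$ containing the iteration, and fix $y$. We prove the following by induction on $\delta\in N$. Suppose that $\alpha\in N\cap\delta$, and that $q\in\bP_\alpha$ is $N$-generic and forces:
\begin{itemize}
\item $y$ is good over $N[\dot G_\alpha]$;
\item $\dot p\in\bP_\delta\cap N$ and $\dot p\on\alpha\in\dot G_\alpha$.
\end{itemize}
Then there is an $N$-generic $q'\in\bP_\delta$ with $q'\on\alpha=q$ which forces that $\dot p\in\dot G_\delta$ and that $y$ is good over $N[\dot G_\delta]$.

At a successor, apply the inductive hypothesis and then the hypothesis on the last iterand. At a limit, choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\delta$. Enumerate the dense open sets $D_n$ and the $\bP_\delta$-names for tests $\dot R^n$ in $N$. Start with $q_0=q$ and $\dot p_0=\dot p$.

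Given $q_n\in\bP_{\alpha_n}$, work in an extension by $G_{\alpha_n}\ni q_n$. By $N$-genericity, extend $p_n$ to a member of $D_n\cap N$ in the quotient $\bP_\delta/G_{\alpha_n}$. Apply Lemma \ref{lem:dense} to $N[G_{\alpha_n}]$ and this quotient. We obtain a further extension $p_{n+1}$ which forces in the quotient that $y$ passes $\dot R^n$. It lies in $N$, because $N[G_{\alpha_n}]\cap V=N$.

The inductive hypothesis extends $q_n$ to an $N$-generic $q_{n+1}\in\bP_{\alpha_{n+1}}$ which preserves the goodness of $y$ and forces $\dot p_{n+1}\on\alpha_{n+1}$ into the generic filter. As in the proof for properness, $q'=\bigcup_nq_n$ forces every $\dot p_n$ into $\dot G_\delta$. So $q'$ is as required.
\end{proof}

\begin{thm}\label{thm:proper}
It is consistent that $\fb=\fs=\sB=\aleph_1$ and $\cov(\cM)=\non(\UP)=\fc=\aleph_2$.
\end{thm}
\begin{proof}
Over a model of GCH, iterate Cohen forcing and $\bQ$ alternately, with countable support and length $\omega_2$. The iteration is proper and $\aleph_2$-cc, and every set of $\aleph_1$ reals appears at an intermediate stage. So $\cov(\cM)=\non(\UP)=\fc=\aleph_2$.

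Let $p$ be a condition and $\seq{\dot S_n:n<\omega}$ a sequence of names for strategies. Take $N$ containing them and the iteration, and take $y\in V$ Cohen over $N$. By Lemmas \ref{lem:dense}--\ref{lem:cs}, some $q\le p$ forces that $y$ passes all height tests in $N[\dot G]$. A member of $W_1(S_n)$ fails the height test whose $k$-th set consists of the minimal elements of $S_n\cap2^{\ge k}$. So $q$ forces $y\notin\bigcup_nW_1(\dot S_n)$. Hence $(2^\omega\setminus\zero)\cap V\notin\cL$, and $\non(\cL)=\aleph_1$.

The same argument with interval tests shows that $2^\omega\cap V$ is block-splitting. Thus $\fb=\fs=\aleph_1$ by Fact \ref{fact}(1), and $\sB=\aleph_1$ by \eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:noformula}
The statements
\[
\fs=\fb=\cov(\cN)=\aleph_1,\qquad\non(\UP)=\non(\cM)=\cov(\cM)=\fc=\aleph_2
\]
determine all entries of Cicho\'n's diagram. They are consistent with $\sB=\aleph_1$ and also with $\sB=\aleph_2$.
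\end{cor}
\begin{proof}
They hold in the model of Theorem \ref{thm:proper}, where Corollary \ref{cor:bounds}(2) gives $\cov(\cN)=\aleph_1$. They also hold after applying Theorem \ref{thm:range} over a model of GCH with $\theta=\beta=\aleph_1$ and $\lambda=\aleph_2$, since that poset has size $\aleph_2$.
\end{proof}

\section{Questions and discussions}\label{sec:que}

Recall that a predictor consists of an infinite $D\subseteq\omega$ and functions $\pi_n\colon\omega^n\to\omega$ for $n\in D$. It predicts $f$ if $\pi_n(f\on n)=f(n)$ for almost all $n\in D$. Yamazoe \cite{Yam} defines $\fe_{\zero}$ as the least size of a family $F\subseteq\omega^\omega$ such that no predictor predicts exactly those members of $F$ which are not eventually zero. He proves $\min\{\fe,\fb\}\le\fe_{\zero}\le\fe$ and asks whether the first inequality is an equality. The idea of Main Lemma \ref{lem:mix} answers this.

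\begin{thm}
$\fe_{\zero}=\min\{\fe,\fb\}$.
\end{thm}
\begin{proof}
Let $F\subseteq2^\omega\setminus\zero$ have size $\fb$ and unbounded enumerating functions. For each interval partition, some member of $F$ vanishes on infinitely many of its intervals.

Suppose that a predictor predicts no member of $\zero$. Choose intervals $I_k$ such that, for each $s\in2^{\min I_k}$, it makes an error on $s\cat\seq0^\omega$ inside $I_k$. It then fails to predict any $y\in F$ which vanishes on infinitely many $I_k$. So $F\cup\zero$ witnesses $\fe_{\zero}\le\fb$.
\end{proof}

By Theorem \ref{thm:star}, $\sA$ is the median of $\fs$, $\fb$ and $\sB$. Theorem \ref{thm:range} realizes all regular values of these three cardinals with $\fs\le\fb$. The matrix iterations of Brendle and Fischer \cite{BF} realize $\fb<\fs=\sB$. We have not been able to decide the one remaining order.

\begin{question}
Is $\fb<\fs<\sB$ consistent?
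\end{question}

By Theorem \ref{A}, a positive answer would require $\fb<\fs<\min\{\non(\cM),\cov(\cM)\}$.

Theorem \ref{thm:range} concerns regular values only. We know that $\sA$ is regular when it lies strictly between $\fs$ and $\sB$.

\begin{question}
Can $\sB$ be singular when $\sA<\sB$?
\end{question}

\end{document}
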